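\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\cyc}{\mathfrak{c}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\bmdl}{\mathcal{D}}
\newcommand{\tor}{\mathcal{T}}
\newcommand{\idl}{\mathcal{J}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
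\newcommand{\cork}{\operatorname{corank}}
\newcommand{\rect}{\operatorname{Rect}}

\title{Pseudorigid components of Lusztig's nilpotent varieties in type $A$: the regular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An irreducible component $C$ of Lusztig's nilpotent variety is pseudorigid if $C\oplus C$ is again an
irreducible component. Lapid and Shusterman classified the pseudorigid components of type $A$ that come from
permutations. We classify them for all regular multisegments, in every characteristic and without computer
calculations. The criterion is a count of cycles. For a connected multisegment it is equivalent to the
following: the singular locus of an associated open subset of a Schubert variety is empty or irreducible,
and one pattern of size six is absent. For a class that includes all $4231$-avoiding permutations we also
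compute the number of parameters of $C$ and, in characteristic zero, the generic dimension of $\Ext^1$ on
$C\times C$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Pi$ be the preprojective algebra of an equioriented quiver of type $A$ over an algebraically closed
field $\kk$. The $\Pi$-module structures on a graded vector space form Lusztig's nilpotent variety \cite{Lu}.
The irreducible components $C_\mm$ of these varieties are labeled by multisegments
$\mm=\sum_{i=1}^n[a_i,b_i]$. One says that $\mm$ is \emph{rigid} if $C_\mm$ has a dense orbit. Following Lapid
and Shusterman \cite{LS}, we call $\mm$ \emph{pseudorigid} if $\Ext^1_\Pi(x,y)=0$ for generic
$(x,y)\in C_\mm\times C_\mm$. By \cite{CBS}, this means that $C_\mm\oplus C_\mm$ is an irreducible component.
Rigidity implies pseudorigidity, and Leclerc's multisegment $[1,2]+[2,4]+[3,3]+[4,5]$ \cite{Le} shows that the
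converse fails.

A multisegment is \emph{regular} if no two of its segments share a beginning or an end. The rigid regular
multisegments were determined by Lapid and M\'{\i}nguez \cite[Theorem 7.1]{LM}; see also \cite{La} for an
open-orbit criterion for solvable groups and its applications to nilpotent varieties. Pseudorigidity is
settled in \cite[Theorem 5.18]{LS} for the regular multisegments
\[
   \mm_\sigma=\sum_{i=1}^n[i,2n-\sigma(i)],\qquad \sigma\in S_n,
\]
in which all segments have a common point. The answer is the class of \emph{pseudosmooth} permutations, which
is defined recursively from eight families. The proof there rests on a hereditary theorem, on certificates for
the eight families, on an analysis of minimal counterexamples and on a computer enumeration in small sizes.

In this paper we determine all the pseudorigid regular multisegments.

To state the result, let $G=G_\mm$ be the digraph on $\{1,\dots,n\}$ with arrows
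\begin{equation}\label{eq:arrow}
   i\to j\quad\Longleftrightarrow\quad a_i<a_j\le b_i+1\le b_j .
\end{equation}
We say that $\mm$ is \emph{connected} if $G$ is. A regular multisegment is rigid (resp., pseudorigid) if and
only if all its connected components are, so it suffices to treat the connected case. An arrow $i\to k$ is a
\emph{cover} if there is no $j$ with $i\to j\to k$. The covers are the edges of the \emph{cover graph}
$\Gamma$. A directed path in $\Gamma$ is \emph{admissible} if it has length zero or there is an arrow of $G$
from its first vertex to its last. An admissible path is \emph{doubled} if another directed path in $\Gamma$
has the same ends.

An admissible path $w$ has a bipartite \emph{extension graph} $E(w)$. Its left vertices are the admissible
paths $iw$ obtained by adding a vertex before $w$, its right vertices are the admissible paths $wk$, and its
edges are the admissible paths $iwk$, each joining $iw$ to $wk$. Writing $\cyc$ for the cycle rank of a graph,
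put
\[
   c_0=\cyc(\Gamma),\qquad c_1=\sum_w\cyc(E(w)).
\]

\begin{theorem}\label{thm:A}
A connected regular multisegment is pseudorigid if and only if one of the following holds.
\begin{enumerate}
\item[\textup{(P1)}] $c_0+c_1\le1$.
\item[\textup{(P2)}] $c_0=c_1=1$, and some edge of the unique cycle in the extension graphs is a doubled path.
\end{enumerate}
It is rigid if and only if $c_0=c_1=0$.
\end{theorem}

As in \cite{LS}, pseudorigidity is witnessed over every field by parameters with coordinates $0$ and $1$
(Proposition~\ref{prop:01}). On the other hand, a new obstruction appears. A permutation is pseudosmooth
exactly when, in the cover graph of each of its patterns, every connected component has at most one cycle
\cite[\S7.5]{LS}. The corresponding statement for regular multisegments is false (Example~\ref{ex:new}).

Our second result is a geometric form of the criterion. Index the segments so that $a_1<\dots<a_n$, list the
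ends as $b'_1>\dots>b'_n$, and define $\sigma\in S_n$ by $b_i=b'_{\sigma(i)}$. Let $X_\sigma$ be the complex
Schubert variety of dimension $\ell(\sigma)$ attached to $\sigma$. Let $X_\mm\subseteq X_\sigma$ be the union of
the Schubert cells of those $\tau\le\sigma$ that satisfy
\begin{equation}\label{eq:open}
   a_i\le b'_{\tau(i)}+1\qquad\text{for all }i.
\end{equation}
It is an open subset, and the criterion of \cite{LM} says that $\mm$ is rigid if and only if $X_\mm$ is smooth.
Call an occurrence of a pattern in $\sigma$ \emph{fully linked} if all its inversions are arrows of $G$.

\begin{theorem}\label{thm:B}
A connected regular multisegment $\mm$ is pseudorigid if and only if the singular locus of $X_\mm$ is empty or
irreducible and $\sigma$ has no fully linked occurrence of $351624$.
\end{theorem}

In particular, an indecomposable permutation $\sigma$ is pseudosmooth if and only if it avoids $351624$ and the
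singular locus of $X_\sigma$ has at most one irreducible component. To our knowledge this is new as well. It is
suggested by the large overlap between the table of critical permutations in \cite{LS} and the list of patterns
of Billey and Weed in the appendix to \cite{Wo}.

The third result is quantitative. If there are no doubled paths, which for $\mm_\sigma$ means that $\sigma$
avoids $4231$, then Theorem~\ref{thm:C} gives the codimension of a generic orbit in $C_\mm$ and, in
characteristic zero, the generic dimension of $\Ext^1_\Pi(x,y)$.

The proof of Theorem~\ref{thm:A} starts from the rank conditions used in \cite{LM,LS}, and needs neither the
hereditary theorem nor the classification for permutations. Pseudorigidity is the generic surjectivity of
$f\mapsto f\lambda-\mu f$, a map from an algebra to its radical $\bmdl$. The image is stable under right
multiplication by the nilpotent element $\lambda$, so surjectivity can be tested modulo
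$\bmdl\lambda+\mu\bmdl$. For a monomial algebra we show that this subspace has codimension exactly $c_1$ in
$\bmdl^2$. If $c_0\le1$, our algebra differs from a monomial one by at most one commutativity relation, which
accounts for (P2). The argument applies to all semi-transitive digraphs. It therefore also covers all finite
posets and all orientations of type $A$ (Proposition~\ref{prop:orient}).

We do not obtain a classification for multisegments that are not regular. The criterion of
Theorem~\ref{thm:A} fails for them (Remark~\ref{rem:nonreg}).

\subsection{Conventions}

The characteristic of $\kk$ is arbitrary unless stated otherwise. All graphs are finite. Cycles and connected
components of a digraph are those of the underlying graph. The cycle rank is the first Betti number. A
\emph{path} always means a directed path in the cover graph, and its length $|w|$ is its number of edges.

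\section{Semi-transitive digraphs}\label{sec:digraphs}

\subsection{The setup, and the main result}

A digraph $G$ without directed cycles or multiple arrows is \emph{semi-transitive} \cite{HKP} if, whenever
$i_0\to i_1\to\dots\to i_d$ and $i_0\to i_d$, we have $i_r\to i_s$ for all $r<s$. The strict order relation of a
poset is an example. Fix such a digraph, with $n$ vertices.

Let $\alg$ be the vector space with basis $e_{ij}$, where $i=j$ or $i\to j$. We multiply the $e_{ij}$ as matrix
units, a product being zero if the resulting symbol is not in the basis. By semi-transitivity this is
associative. We have $\alg=\tor\oplus\bmdl$, where $\tor$ is spanned by the $e_{ii}$ and the radical $\bmdl$ is
spanned by the arrows. For $\lambda,\mu\in\bmdl$ define
\[
   S_{\lambda,\mu}:\alg\longrightarrow\bmdl,\qquad S_{\lambda,\mu}(f)=f\lambda-\mu f .
\]
In the notation of \cite[\S2.1]{LS}, the two \emph{deficiencies} are
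\[
   \dfr_\sharp(G)=\min_\lambda\cork S_{\lambda,\lambda},\qquad
   \dfr_\flat(G)=\min_{\lambda,\mu}\cork S_{\lambda,\mu}.
\]
The minima are attained on dense open sets, and both invariants are additive over the connected components of
$G$.

Covers, admissible and doubled paths, extension graphs and the numbers $c_0,c_1$ are defined as in the
introduction. (The notion of extension graph is borrowed from combinatorics on words \cite{Be}.) A subpath of an
admissible path is admissible. If $i\to k$, then a longest chain of arrows from $i$ to $k$ is a path. Thus
$\Gamma$ and $G$ have the same connected components. The covers form a basis of $\bmdl/\bmdl^2$, so for connected
$G$
\begin{equation}\label{eq:top}
   \dim\bmdl/\bmdl^2=n-1+c_0 .
\end{equation}

\begin{theorem}[the cycle criterion]\label{thm:digraph}
Let $G$ be a connected semi-transitive digraph. Then $\dfr_\flat(G)=0$ if and only if \textup{(P1)} or
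\textup{(P2)} holds, and $\dfr_\sharp(G)=0$ if and only if $c_0=c_1=0$.
\end{theorem}

The proof is given in Section~\ref{ssec:proof}, after three lemmas.

\subsection{A two-sided reformulation}

\begin{lemma}[separating the two sides]\label{lem:nak}
The map $S=S_{\lambda,\mu}$ is surjective if and only if
\[
   \bmdl=S(\tor)+\bmdl\lambda+\mu\bmdl .
\]
\end{lemma}

\begin{proof}
The right-hand side contains $S(\alg)$, which gives one implication. Conversely, suppose that the equality holds.
Since $\mu f=f\lambda-S(f)$, we get $\bmdl=S(\alg)+\bmdl\lambda$. Since $S(f)\lambda=S(f\lambda)$, iteration gives
$\bmdl=S(\alg)+\bmdl\lambda^r$ for every $r$. But $\lambda$ is nilpotent.
\end{proof}

\subsection{Monomial algebras}

Let $W$ be a set of admissible paths that is closed under taking subpaths and contains all paths of length at
most one. Let $\alg_W$ be the algebra with basis $W$ in which $u\cdot v$ is the concatenation of $u$ and $v$ if
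this is defined and lies in $W$, and is zero otherwise. It is graded by length, and its radical $\bmdl_W$ is the
part of positive degree. For $w\in W$ define $E_W(w)$ in the same way as $E(w)$, using only paths in $W$, and put
$c_1(W)=\sum_{w\in W}\cyc(E_W(w))$.

An element of $\bmdl_W$ or of $\bmdl$ is \emph{full} if its coefficient at every cover is nonzero. It is
\emph{linear} if it is a linear combination of covers.

\begin{lemma}[the monomial count]\label{lem:mono}
Let $\lambda,\mu\in\bmdl_W$ be full. Then
\[
   \dim\bmdl_W^2/(\bmdl_W\lambda+\mu\bmdl_W)=c_1(W).
\]
If $\lambda$ and $\mu$ are also linear, then $\bmdl_W\lambda+\mu\bmdl_W=\bigoplus_wB_w$, where $B_w$ is a subspace
of the span of the edges of $E_W(w)$, and no edge that lies on a cycle belongs to $B_w$.
\end{lemma}

\begin{proof}
Consider the map
\[
   \Phi:\bmdl_W\oplus\bmdl_W\longrightarrow\bmdl_W^2,\qquad \Phi(f,g)=f\lambda-\mu g,
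\]
and let $\Phi_0$ be the same map for the linear parts of $\lambda$ and $\mu$. For $w\in W$, write $\mu(iw)$ for
the coefficient in $\mu$ of the first cover of $iw$, and $\lambda(wk)$ for the coefficient in $\lambda$ of the
last cover of $wk$. The elements
\[
   \mu(iw)\,(iw,0),\qquad \lambda(wk)\,(0,wk)
\]
form a basis of the source, indexed by the vertices of all the graphs $E_W(w)$. The elements
$\mu(iw)\lambda(wk)\,iwk$ form a basis of the target, indexed by their edges. In these bases $\Phi_0$ is the
direct sum of the coboundary maps of the graphs $E_W(w)$. Hence $\cork\Phi_0=c_1(W)$. The second assertion also
follows, because a coboundary pairs to zero with every cycle.

It remains to show that $\dim\ker\Phi=\dim\ker\Phi_0$. The lowest homogeneous component of an element of
$\ker\Phi$ lies in $\ker\Phi_0$, which gives the inequality $\le$. For the other inequality, note that
$\ker\Phi_0$ has a basis indexed by the connected components $L$ of the graphs $E_W(w)$, isolated vertices
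included:
\begin{equation}\label{eq:kervec}
   \Bigl(\sum_{iw\in L}\mu(iw)\,iw,\ \sum_{wk\in L}\lambda(wk)\,wk\Bigr).
\end{equation}
Let $\mu_L$ be the sum of the terms of $\mu$ whose last cover is the first cover of some left vertex of $L$. Let
$\lambda_L$ be the sum of the terms of $\lambda$ whose first cover is the last cover of some right vertex of $L$.
If a path in $W$ contains $iwk$, then $iw\in L$ if and only if $wk\in L$. Therefore
\[
   \mu_L\cdot w\cdot\lambda=\mu_L\cdot w\cdot\lambda_L=\mu\cdot w\cdot\lambda_L .
\]
Thus $(\mu_L\cdot w,\,w\cdot\lambda_L)\in\ker\Phi$. These elements are linearly independent, since their lowest
homogeneous components are the vectors \eqref{eq:kervec}.
\end{proof}

When $W$ consists of all admissible paths we write $\tilde\alg$ and $\tilde\bmdl$ for $\alg_W$ and $\bmdl_W$.
Sending a path from $i$ to $j$ to $e_{ij}$ defines a surjective homomorphism $\tilde\alg\to\alg$. Its kernel
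$\idl$ is spanned by the differences of admissible paths with the same ends. By semi-transitivity a cover is never
doubled, so $\idl\subseteq\tilde\bmdl^2$.

\subsection{Doubled paths}

\begin{lemma}[doubled paths in the unicyclic case]\label{lem:doubled}
Suppose that $c_0\le1$ and that there is a doubled path.
\begin{enumerate}
\item[\textup{(1)}] We have $c_0=1$, and the cycle of $\Gamma$ is the union of two admissible paths $p,q$ of length
at least two, from a vertex $s$ to a vertex $t$. Any two distinct paths with the same ends are of the form
$u\cdot p\cdot v$ and $u\cdot q\cdot v$.
\item[\textup{(2)}] Suppose moreover that every extension graph without doubled edges is a forest. Then a doubled
path has at most one admissible extension by one vertex on each side. A doubled edge that lies on a cycle of an
extension graph is equal to $p$ or to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
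(1) Two distinct paths with the same ends separate at some vertex $s$ and first meet again at a vertex $t$. The
two pieces $p,q$ from $s$ to $t$ form a cycle. If the paths separated again after $t$, there would be a second
cycle. This gives the last assertion. Applying it to a doubled path shows that $p$ and $q$ are admissible. They
are then doubled, so they are not covers.

(2) Suppose that $u\cdot p\cdot v$, or equivalently $u\cdot q\cdot v$, has admissible extensions on the right by
two vertices $k\ne k'$. Let $x$ and $y$ be the vertices preceding $t$ on $p$ and $q$. Then $xvk$, $xvk'$, $yvk$,
$yvk'$ form a four-cycle in $E(v)$. As $v$ starts at $t$, no edge of $E(v)$ contains $p$ or $q$, so none is
doubled. This contradicts the hypothesis. Extensions on the left are treated symmetrically.

Finally, if an edge $iwk$ lies on a cycle of $E(w)$, then $iw$ and $wk$ have degree at least two, so they are not
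doubled. Hence $iwk$ cannot contain $p$ or $q$ as a proper subpath.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:digraph}}\label{ssec:proof}

\emph{Necessity.} Suppose that $\dfr_\flat(G)=0$, and choose full $\lambda,\mu$ for which $S_{\lambda,\mu}$ is
surjective. Since $\dim\tor=n$, Lemma~\ref{lem:nak} and \eqref{eq:top} give
\begin{equation}\label{eq:bound}
   c_0+\dim\bmdl^2/(\bmdl\lambda+\mu\bmdl)\le1 .
\end{equation}
If there are no doubled paths, then $\alg=\tilde\alg$, and (P1) follows from Lemma~\ref{lem:mono}.

Otherwise Lemma~\ref{lem:doubled}(1) applies. Thus $c_0=1$ and $\bmdl^2=\bmdl\lambda+\mu\bmdl$. Lifting $\lambda$
and $\mu$ to $\tilde\bmdl$, we get
\begin{equation}\label{eq:lift}
   \tilde\bmdl^2=\tilde\bmdl\lambda+\mu\tilde\bmdl+\idl .
\end{equation}
Let $W$ be the set of admissible paths that are not doubled. The projection $\tilde\alg\to\alg_W$ kills $\idl$, so
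$c_1(W)=0$ by \eqref{eq:lift} and Lemma~\ref{lem:mono}. In other words, every cycle of an extension graph has a
doubled edge. It remains to show that $c_1\le1$.

The ideal $\idl$ is spanned by the elements $u\cdot(p-q)\cdot v$ with $u\cdot p\cdot v$ admissible. Suppose that
$v=v'k$ has positive length. By Lemma~\ref{lem:doubled}(2), the product $u\cdot(p-q)\cdot v'\cdot\lambda$ is a
nonzero multiple of $u\cdot(p-q)\cdot v$ plus a combination of elements $u\cdot(p-q)\cdot v''$ with $|v''|>|v|$.
The same holds on the left, with $\mu$. Descending induction on $|u|+|v|$ gives
\[
   \idl=\kk(p-q)+\idl\lambda+\mu\idl .
\]
Together with \eqref{eq:lift} and Lemma~\ref{lem:mono}, this yields $c_1\le1$.

If $\dfr_\sharp(G)=0$, we can take $\mu=\lambda$. Then $S_{\lambda,\lambda}(1)=0$, and the right-hand side of
\eqref{eq:bound} improves to $0$. Hence $c_0=0$, there are no doubled paths, and $c_1=0$.

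\medskip
\emph{Sufficiency.} Let $\lambda_0$ be the sum of all covers. For $f=\sum f_ie_{ii}\in\tor$, the coefficient of a
cover $i\to k$ in $S_{\lambda,\mu}(f)$ is
\begin{equation}\label{eq:diag}
   \lambda_{ik}f_i-\mu_{ik}f_k .
\end{equation}
By Lemma~\ref{lem:nak} it suffices to find $\lambda,\mu$ such that the map $\tor\to\bmdl/\bmdl^2$ given by
\eqref{eq:diag} is surjective and the subspace $I=S_{\lambda,\mu}(\tor)+\bmdl\lambda+\mu\bmdl$ contains $\bmdl^2$.

Suppose first that $c_0=0$. Then $\alg=\tilde\alg$, and \eqref{eq:diag} is surjective whenever
$\lambda\equiv\mu\equiv\lambda_0$ modulo $\bmdl^2$. If $c_1=0$, take $\lambda=\mu=\lambda_0$. Then
$I\supseteq\bmdl^2$ by Lemma~\ref{lem:mono}, and so $\dfr_\sharp(G)=0$. If $c_1=1$, let $z$ be an edge of the
cycle in the extension graphs, and take $\lambda=\lambda_0$ and $\mu=\lambda_0+z$. Then
$z=-S_{\lambda,\mu}(1)\in I$. By Lemma~\ref{lem:mono}, every homogeneous element of degree $d\ge2$ has the form
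$f\lambda_0+\lambda_0g+cz$, with $f,g$ of degree $d-1$ and $c\in\kk$. Modulo $I$ it is congruent to $-zg$, which
has degree greater than $d$. By descending induction, $I\supseteq\bmdl^2$.

Suppose now that $c_0=1$. Choose a cover $e$ on the cycle and a scalar $\xi$, and take
\begin{equation}\label{eq:param}
   \lambda=\lambda_0+(\xi-1)e,\qquad \mu=\lambda_0 .
\end{equation}
For $\xi\ne1$ the map \eqref{eq:diag} is injective, hence bijective by \eqref{eq:top}. We claim that
\begin{equation}\label{eq:claim}
   \bmdl^2=\bmdl\lambda+\mu\bmdl\qquad\text{for }\xi\ne0 .
\end{equation}
Regard $\lambda$ and $\mu$ as full linear elements of $\tilde\bmdl$. If $c_1=0$, the claim follows from
Lemma~\ref{lem:mono}. In case (P2), Lemma~\ref{lem:doubled} shows that one of $p,q$ is an edge on a cycle of an
extension graph. The other is an edge of a different extension graph. By Lemma~\ref{lem:mono}, the hyperplane
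$\tilde\bmdl\lambda+\mu\tilde\bmdl$ of $\tilde\bmdl^2$ does not contain $p-q\in\idl$. This gives \eqref{eq:lift},
and hence \eqref{eq:claim}. Any $\xi\notin\{0,1\}$ completes the proof. \qed

\section{Regular multisegments, rigidity and pseudorigidity}\label{sec:regular}

\subsection{The rank conditions}\label{ssec:rank}

We use the following facts from \cite[\S\S3.3--3.5]{LS}; see also \cite[\S4.1]{LM}. For a multisegment $\mm$, let
$\XX$ be the set of pairs $(i,j)$ satisfying \eqref{eq:arrow}, and let $\YY$ be the set of pairs with
$a_i\le a_j\le b_i\le b_j$. Let $\kk^\XX$ and $\kk^\YY$ be the spaces of $n\times n$ matrices supported on these
sets. For $\lambda,\mu\in\kk^\XX$ consider the map
\begin{equation}\label{eq:LSmap}
   \kk^\YY\longrightarrow\kk^\XX,\qquad f\longmapsto(f\lambda-\mu f)|_\XX .
\end{equation}
Let $\dfr_\flat(\mm)$ be its minimal corank, and $\dfr_\sharp(\mm)$ its minimal corank subject to $\lambda=\mu$.
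Then $\dfr_\sharp(\mm)$ is the codimension of a generic orbit in $C_\mm$, and
\[
   \dim\Ext^1_\Pi(x,y)=2\,\dfr_\flat(\mm)\qquad\text{for generic }(x,y)\in C_\mm\times C_\mm .
\]

\begin{lemma}[the digraph of a regular multisegment]\label{lem:dict}
If $\mm$ is regular, then $G_\mm$ is semi-transitive, and $\dfr_*(\mm)=\dfr_*(G_\mm)$ for $*\in\{\sharp,\flat\}$.
\end{lemma}

\begin{proof}
Beginnings and ends increase strictly along arrows. If $i_0\to\dots\to i_d$ and $i_0\to i_d$, then
$a_{i_s}\le a_{i_d}\le b_{i_0}+1\le b_{i_r}+1$ for $r<s$. Hence $G_\mm$ is semi-transitive.

By regularity, $\YY$ consists of the diagonal and of the arrows $i\to j$ with $a_j\le b_i$. If $i\to j\to k$ and
$i\to k$, then $a_j<a_k\le b_i+1\le b_j$, so both $(i,j)$ and $(j,k)$ lie in $\YY$. Thus the basis vectors of
$\alg$ outside $\kk^\YY$ annihilate $\bmdl=\kk^\XX$ on both sides. It follows that \eqref{eq:LSmap} and
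$S_{\lambda,\mu}$ have the same image.
\end{proof}

Theorem~\ref{thm:A} and the reduction to the connected case follow from Lemma~\ref{lem:dict} and
Section~\ref{sec:digraphs}. The criterion can be tested in polynomial time, since for $c_0\le1$ at most two paths
have given ends.

\begin{example}[the eight permutations of \cite{LS}]
The arrows of $\mm_\sigma$ are the inversions of $\sigma$. For $3412$, $4231$, $35142$, $42513$ and $426153$ we
have $(c_0,c_1)=(1,0)$, as we do for Leclerc's multisegment. For $45312$ we have $(c_0,c_1)=(0,1)$. The remaining
two, $463152$ and $526413$, satisfy (P2). For instance, the covers of $463152$ are $13,23,25,34,36,56$. The graph
$E(3)$ is a four-cycle, and its edge $236$ has the same ends as the path $256$.
\end{example}

\begin{example}[cover graphs do not suffice]\label{ex:new}
Let
\[
   \mm=[1,5]+[2,4]+[3,7]+[4,12]+[5,11]+[7,9]+[8,8]+[9,10].
\]
The covers are $13,23,34,35,36,37,68,78$, and the other arrows are $14,15,24,25$. Thus $c_0=c_1=1$. There is no
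doubled path, since $3\not\to8$. Hence $\mm$ is not pseudorigid. Nevertheless, the cover graph of every
submultisegment has at most one cycle. If the third segment is present, this graph is a subgraph of $\Gamma$.
Otherwise it is contained in the disjoint union of a four-cycle on $\{1,2,4,5\}$ and a tree on $\{6,7,8\}$.
\end{example}

\subsection{Arbitrary fields}

\begin{proposition}[parameters with coordinates $0$ and $1$]\label{prop:01}
Let $\mm$ be regular and pseudorigid. Then there are $\lambda,\mu\in\{0,1\}^\XX$ for which \eqref{eq:LSmap} is
surjective over every field.
\end{proposition}

\begin{proof}
We may assume that $\mm$ is connected, and test surjectivity over an algebraic closure. For $c_0=0$ the parameters
of Section~\ref{ssec:proof} have the required form. Let $c_0=1$. The cycle of $\Gamma$ contains two covers $s\to x$
and $s\to y$ with a common source, say with $a_x<a_y$. In \eqref{eq:param} take $e=e_{sy}$ and $\xi=0$. By
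\eqref{eq:claim}, it is enough to show that $\tilde\bmdl\lambda+\mu\tilde\bmdl$ is the same for $\xi=0$ as for
$\xi=1$.

The only generators that change are the products $(iw)\cdot\lambda$ with $w$ ending at $s$. Such a product loses
the term $iwy$, if this path is admissible. In that case $iwx$ is admissible too, because $a_x<a_y\le b_i+1$. If
$i'wy$ were admissible for some $i'\ne i$, we would get a four-cycle in $E(w)$. By Lemma~\ref{lem:doubled}(1), a
doubled path continues for at least two steps after $s$, so this four-cycle would have no doubled edge. This
contradicts both (P1) and (P2). Hence $iwy=\mu\cdot(wy)\in\mu\tilde\bmdl$, and the subspace does not change.
\end{proof}

\section{Pseudorigidity and the singular locus}\label{sec:sing}

In this section $\mm$ is regular, and $\sigma$ and $X_\mm$ are as in the introduction. We prove
Theorem~\ref{thm:B} by comparing the components of the singular locus with the cycles counted by $c_0$ and $c_1$.

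\subsection{Configurations}

We identify the index $i$ with the \emph{point} $(a_i,b_i)$ of the plane, with $a$ increasing to the east and $b$
to the north. More generally, we represent $\tau\in S_n$ by the points $(a_i,b'_{\tau(i)})$. If $k$ is northeast of
$i$, let $\rect(i,k)$ be the open rectangle that they span. The following is immediate from \eqref{eq:arrow}.
\begin{equation}\label{eq:rect}
\begin{gathered}
   \text{If $i\to k$, the points of $\mm$ in $\rect(i,k)$ are the $j$ with $i\to j\to k$,}\\
   \text{that is, the interior vertices of the paths from $i$ to $k$.}
\end{gathered}
\end{equation}
In particular, the sources of the covers with a given target are arranged from northwest to southeast. So are the
targets of the covers with a given source.

\begin{definition}[configurations]\label{def:conf}
Consider a set of points of $\mm$ that is ordered in one of the following three ways. Here
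$\mathbf x=x_1\cdots x_\alpha$, $\mathbf y=y_1\cdots y_\beta$ and $\mathbf w=w_1\cdots w_\gamma$ are sequences of
points.
\[
\begin{array}{llll}
\text{type}&\text{from west to east}&\text{from south to north}&\\ \hline
\text{I}& s\ \mathbf x\ \mathbf y\ t& s\ \mathbf y\ \mathbf x\ t&\alpha,\beta\ge1\\
\text{II}& s_1\ \mathbf x\ s_2\ t_1\ \mathbf y\ t_2& s_2\ \mathbf y\ s_1\ t_2\ \mathbf x\ t_1&\alpha,\beta\ge0\\
\text{III}& s_1\ s_2\ \mathbf w\ t_1\ t_2& s_2\ s_1\ \mathbf w\ t_2\ t_1&\gamma\ge1
\end{array}
\]
In type I put $s_1=s_2=s$ and $t_1=t_2=t$. In type III let $\mathbf x$ and $\mathbf y$ be empty. The set is a
\emph{configuration} if every other point of $\mm$ in $U=\bigcup_{i,j}\rect(s_i,t_j)$ lies northwest of a term of
$\mathbf x$ or southeast of a term of $\mathbf y$. Its \emph{upper chain} is $s_1\mathbf xt_1$ and its
\emph{lower chain} is $s_2\mathbf yt_2$. It is \emph{linked} if consecutive terms of the lower chain are joined by
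arrows.
\end{definition}

A configuration determines a permutation $\tau$ as follows. Remove the points of the two chains. Insert
$(a_i,b_j)$ for each pair of consecutive terms $i,j$ of the upper chain, and $(a_j,b_i)$ for each such pair in the
lower chain. In types II and III insert also $(a_{s_2},b_{s_1})$ and $(a_{t_1},b_{t_2})$. The following theorem is
due independently to Billey--Warrington, Cortez, Kassel--Lascoux--Reutenauer and Manivel \cite{BW,Co,KLR,Ma}. See
also \cite[\S2.4]{Wo}, whose pictures differ from ours by a vertical reflection.

\begin{theorem}[the singular locus of a Schubert variety]\label{thm:BW}
The map that takes a configuration to $X_\tau$ is a bijection onto the set of irreducible components of the
singular locus of $X_\sigma$.
\end{theorem}

Condition \eqref{eq:open} is preserved when two entries $\tau(i)<\tau(j)$ with $i<j$ are interchanged. It thus
defines an upper set in the Bruhat order. Hence $X_\mm$ is open in $X_\sigma$, and for $\tau\le\sigma$ it meets
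$X_\tau$ exactly when $\tau$ satisfies \eqref{eq:open}. For the permutation of a configuration, the new points
coming from the lower chain satisfy $a\le b+1$ exactly when the configuration is linked. Every other new point is
due north or due west of an old one, and so satisfies $a\le b+1$ automatically. Therefore
\begin{equation}\label{eq:comp}
\begin{gathered}
   \text{the irreducible components of the singular locus of $X_\mm$}\\
   \text{correspond bijectively to the linked configurations.}
\end{gathered}
\end{equation}

\subsection{From configurations to cycles}

\begin{lemma}[the cycle of a configuration]\label{lem:confcycle}
A linked configuration of type \textup{I} or \textup{II} is the vertex set of a cycle of $\Gamma$. This cycle
consists of the two chains and, in type \textup{II}, of the covers $s_1\to t_2$ and $s_2\to t_1$. For a linked
configuration of type \textup{III}, the paths $s_i\mathbf wt_j$ form a four-cycle in $E(\mathbf w)$ without doubled
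edges. Distinct configurations give distinct cycles.
\end{lemma}

\begin{proof}
In types I and II, let $(i,j)$ be one of the asserted edges that is not on the lower chain. Then either $j$ is west
of the second term of the lower chain and $b_i\ge b_{s_2}$, or $j=t_2$ and $i$ is north of the penultimate term of
the lower chain. In both cases $a_j\le b_i+1$, so $i\to j$. By Definition~\ref{def:conf}, the rectangle of each
asserted edge lies in $U$, contains no point of the configuration, and contains no point northwest of a term of
$\mathbf x$ or southeast of a term of $\mathbf y$. Hence it contains no point of $\mm$, and the edge is a cover.

In type III, the arrow $s_2\to t_2$ implies $s_i\to t_j$ for all $i,j$. The points of $\mm$ in $\rect(s_i,t_j)$ are
exactly the terms of $\mathbf w$. By \eqref{eq:rect}, $s_i\mathbf wt_j$ is the only path from $s_i$ to $t_j$.

In all cases the cycle determines the underlying set of points.
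\end{proof}

\subsection{From cycles to configurations}

The next proposition is a counting version, for multisegments, of the relation between cycles and patterns found
for permutations by Bousquet-M\'elou and Butler \cite{BMB}.

\begin{proposition}[cycles of the cover graph]\label{prop:c0}
There are at least $c_0$ linked configurations of types \textup{I} and \textup{II}.
\end{proposition}

\begin{proof}
We use induction on $n$, without assuming that $\mm$ is connected. Let $t$ be the easternmost point. It lies in no
rectangle spanned by other points. Hence the multisegment obtained by deleting it has cover graph $\Gamma-t$, and
its linked configurations are linked configurations of $\mm$.

Let $v_1,\dots,v_r$ be the neighbors of $t$ in $\Gamma$, from northwest to southeast. We may assume $r\ge1$. If they
lie in $\kappa$ components of $\Gamma-t$, then $\cyc(\Gamma)-\cyc(\Gamma-t)=r-\kappa$. We show that for each $h<r$
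one of the following holds.
\begin{enumerate}
\item[(A)] The cycle of some linked configuration of type I or II contains $v_h\to t$ and $v_{h+1}\to t$.
\item[(B)] No component of $\Gamma-t$ meets both $\{v_1,\dots,v_h\}$ and $\{v_{h+1},\dots,v_r\}$.
\end{enumerate}
This suffices. Indeed, (B) holds for at most $\kappa-1$ values of $h$, so (A) provides at least $r-\kappa$ distinct
configurations containing $t$.

Put $x=v_h$ and $y=v_{h+1}$. We first observe that
\begin{equation}\label{eq:empty}
   \text{no point $z\ne t$ of $\mm$ satisfies $a_z>a_x$ and $b_y<b_z\le b_t$.}
\end{equation}
Such a point would satisfy $z\to t$, since $a_t\le b_y+1$. The penultimate vertex of a path from $z$ to $t$ would
then lie strictly between $x$ and $y$ in the list $v_1,\dots,v_r$.

Put $z_{-1}=t$. For $j\ge0$ let $z_j$ be the highest point of $\mm$ with $a<a_{z_{j-1}}$ and $b\le b_y$, if there is
one. Then $z_0=y$, and each $z_j$ is southwest of $z_{j-1}$. Moreover,
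\begin{equation}\label{eq:stair}
   \text{a point $z$ with $b_{z_j}<b_z\le b_y$ is equal to, or southeast of, one of $z_0,\dots,z_{j-1}$.}
\end{equation}
Indeed, $a_z\ge a_{z_{j-1}}$ by the choice of $z_j$. So $a_{z_i}\le a_z<a_{z_{i-1}}$ for some $0\le i<j$, and then
$b_z\le b_{z_i}$.

Let $j\ge0$ be the least index for which one of the three cases below occurs, and consider the first case that
applies. By minimality, $z_j\to z_{j-1}\to\dots\to z_0\to t$, and $z_0,\dots,z_{j-1}$ are east of $x$. Put
$\mathbf y=z_{j-1}\cdots z_0$. For a set $B$ of points, let $\partial B$ be the set of those that are not northwest
of another point of $B$. It is a sequence running from southwest to northeast, and every other point of $B$ is
northwest of one of its terms.

\emph{Case 1: $z_j$ is west of $x$.} Then $j\ge1$. Put $s=z_j$, and let $B$ be the set of points of $\mm$ in
$\rect(s,t)$ with $b>b_y$. By \eqref{eq:empty}, $x$ is the easternmost point of $B$, so it is the last term of
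$\mathbf x=\partial B$. By \eqref{eq:stair}, the points $s,\mathbf x,\mathbf y,t$ form a linked configuration of
type I. Thus (A) holds.

\emph{Case 2: some point other than $t$ has $a>a_{z_j}$ and $b>b_y$.} Let $t_1$ be the lowest such point. It is
north of $t$ by \eqref{eq:empty}. It is west of $z_{j-1}$, by the minimality of $j$ if $j\ge1$ and by the choice of
$t$ if $j=0$. Put $s_1=x$, $s_2=z_j$ and $t_2=t$, and let $B$ be the set of points of $\mm$ in $U$ with $b>b_y$.
These points are north of $t_2$ by \eqref{eq:empty}, and west of $s_2$ by the choice of $t_1$. With
$\mathbf x=\partial B$ we obtain, by \eqref{eq:stair}, a linked configuration of type II. Again (A) holds.

\emph{Case 3: $z_{j+1}$ does not exist, or $z_{j+1}\not\to z_j$.} Let $Z$ be the set of points of $\mm$ with
$a\ge a_{z_j}$ and $b\le b_y$. It contains $v_{h+1},\dots,v_r$ and none of $v_1,\dots,v_h$. Let $i\in Z$ and
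$k\notin Z\cup\{t\}$. If $i\to k$, then $a_k>a_{z_j}$ and $b_k>b_y$, and we would be in Case~2. If $k\to i$, then
$b_k<b_y$ and $a_k<a_{z_j}$. So $z_{j+1}$ exists and $a_{z_j}\le a_i\le b_k+1\le b_{z_{j+1}}+1$, which gives
$z_{j+1}\to z_j$, a contradiction. Hence $Z$ is a union of components of $\Gamma-t$, and (B) holds.
\end{proof}

We turn to the extension graphs. List the left vertices $iw$ of $E(w)$ by decreasing $b_i$, and the right vertices
$wk$ by increasing $a_k$. Both lists run from northwest to southeast. A \emph{square} is a four-cycle of $E(w)$ whose
left vertices are consecutive and whose right vertices are consecutive.

\begin{lemma}[squares]\label{lem:squares}
The total number of squares is $c_1$. A square without doubled edges is the cycle of a linked configuration of type
\textup{III}.
\end{lemma}

\begin{proof}
The path $iwk$ is admissible if and only if $a_k\le b_i+1$. So the edges of $E(w)$ are the cells of a Young diagram.
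Its first row and first column form a spanning forest, and the remaining cells correspond bijectively to the squares.

Let $s_iwt_j$ be the edges of a square, numbered in the order of the two lists. These points are ordered as in type
III, and $s_2\to t_2$. If no edge is doubled, then by \eqref{eq:rect} the only points of $\mm$ in $U$ are the
vertices of $w$.
\end{proof}

The last three statements show that there is no linked configuration exactly when $c_0=c_1=0$. Thus
Theorem~\ref{thm:A} recovers the rigidity criterion of \cite{LM}.

\subsection{Proof of Theorem~\ref{thm:B}}

Suppose that $\mm$ is pseudorigid. Under (P1) or (P2), the cycles of $\Gamma$ and the cycles without doubled edges in
the extension graphs number at most one in total. By Lemma~\ref{lem:confcycle} and \eqref{eq:comp}, the singular
locus of $X_\mm$ has at most one component. A fully linked occurrence of $351624$ would be a connected
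submultisegment with six points and seven covers, which is not pseudorigid by Theorem~\ref{thm:A}. This is
impossible, since by \cite[Theorem 1.1]{LS} every submultisegment of a pseudorigid regular multisegment is
pseudorigid.

Conversely, suppose that there is at most one linked configuration and that $\mm$ is not pseudorigid. We will find a
fully linked occurrence of $351624$.

By Proposition~\ref{prop:c0}, $c_0\le1$. There is a doubled path, since otherwise Proposition~\ref{prop:c0} and
Lemma~\ref{lem:squares} would give (P1). So Lemma~\ref{lem:doubled}(1) applies, and the cycle $p\cup q$ is the cycle
of the unique linked configuration. As this cycle has only one source, the configuration is of type I, say with
$p=s\mathbf xt$ and $q=s\mathbf yt$. By Lemma~\ref{lem:squares}, every square has a doubled edge. In particular, an
extension graph without doubled edges is a forest. By Lemma~\ref{lem:doubled}(2), every square has $p$ or $q$ as an
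edge, and its other three edges are not doubled.

Consider a square with edges $s\mathbf xt$, $s'\mathbf xt$, $s\mathbf xt'$, $s'\mathbf xt'$. By \eqref{eq:rect}, the
point $y_1$ lies neither in $\rect(s',t)$ nor in $\rect(s,t')$. It is east of $s'$ and south of $t'$, so
$b_{s'}>b_{y_1}>b_s$ and $a_{t'}<a_{y_1}<a_t$. Thus $s'$ is northwest of $s$, and $t'$ is northwest of $t$. This
determines the square. In the same way, using $x_1$, at most one square contains $q$. Its additional points
$s'',t''$ are southeast of $s,t$ respectively. Since (P1) and (P2) fail, both squares exist.

We claim that $a_{t'}<a_{s''}$. Otherwise $s''\to t'$, because $a_{t'}<a_t\le b_{s''}+1$ and $b_{s''}<b_{t'}$. Now
$s'',y_1,s,x_1,\dots,x_\alpha,t'$ is a walk in the underlying graph of $\Gamma$ without repeated vertices. Its first
and last edges are not on the cycle, so they are bridges. A path from $s''$ to $t'$ must use both of them, and so it
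contains a path from $y_1$ to $x_\alpha$. This is impossible, since $x_\alpha$ is west of $y_1$.

Similarly, $b_{t''}<b_{s'}$. Otherwise $s'\to t''$, because $a_{s'}<a_{t''}\le b_s+1<b_{s'}+1$, and we would get a
path from $x_1$ to $y_\beta$, which is south of $x_1$.

Thus the six points are ordered as $s',s,t',s'',t,t''$ from west to east, and as $t',t,s',t'',s,s''$ from north to
south. They form an occurrence of $351624$. Its seven inversions are the pairs of ends of the edges of the two
squares, so it is fully linked. \qed

\begin{remark}[the pattern is needed]
The permutation $47318625$ has $c_0=1$ and $c_1=2$, so it is not pseudosmooth. The singular locus of its Schubert
variety is irreducible, as observed by Billey and Weed \cite[Remark A.3]{Wo}.
\end{remark}

\section{The deficiencies in the absence of doubled paths}\label{sec:exact}

Let $G$ again be a semi-transitive digraph, not necessarily connected.

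\subsection{Rauzy graphs, and the formula}

For a path $P$ of positive length, let $P^-$ and $P^+$ be obtained by removing its last and its first vertex,
respectively. Let $R_d$ be the graph whose vertices are the admissible paths of length $d$, with an edge from $P^-$
to $P^+$ for each admissible $P$ of length $d+1$. In combinatorics on words these are known as \emph{Rauzy graphs}.
Thus $R_0=\Gamma$. Passing to terminal subpaths defines a map of graphs $R_d\to R_j$ for $d\ge j$.

For a connected component $L$ of $R_j$ and $d\ge j$, let $L_d$ be its preimage in $R_d$. We call $L$
\emph{essential} if, for some $i\ge0$, the map $R_{j+i}\to R_i$ induces a nonzero homomorphism
\[
   H_1(L_{j+i};\mathbb Z)\longrightarrow H_1(R_i;\mathbb Z).
\]

\begin{theorem}[exact deficiencies]\label{thm:C}
Suppose that $G$ has no doubled paths. Then
\[
   \dfr_\sharp(G)=\sum_{d\ge0}\cyc(R_d).
\]
If $\kk$ has characteristic zero, then $\dfr_\sharp(G)-\dfr_\flat(G)$ is the total number of essential components of
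the graphs $R_j$, $j\ge0$.
\end{theorem}

\begin{example}[many parameters]
Let $\sigma$ be obtained from $3412$ by replacing each entry with a decreasing block of length $\ell$. For $d<\ell$
the graph $R_d$ is connected with one cycle, and for $d\ge\ell$ it is a forest. So a generic orbit has codimension
$\ell$ in $C_{\mm_\sigma}$, although $\mm_\sigma$ is connected and pseudorigid.
\end{example}

\subsection{Proof of Theorem~\ref{thm:C}}

We have $\cork S_{\lambda,\mu}=\dim\ker S_{\lambda,\mu}-n$. The edges of $R_d$ are the vertices of $R_{d+1}$, so
$n+\sum_d\cyc(R_d)$ is the total number of components of the graphs $R_j$. We must therefore show that, for generic
parameters, $\dim\ker S_{\lambda,\lambda}$ is the number of all components and $\dim\ker S_{\lambda,\mu}$ is the
number of inessential ones. Let $\lambda,\mu$ be full, and put $O_d=\kk[\eps]/(\eps^d)$.

\emph{The kernel.} Let $P=i_0\cdots i_d$ be admissible, and let $V_P$ be the vector space with basis
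$e_{i_0},\dots,e_{i_d}$. Since no path is doubled, restriction to the rows and columns in $P$ is a homomorphism from
$\alg$ to the upper triangular endomorphisms of $V_P$. An element of $\alg$ is the same as a family of upper
triangular matrices, one for each $P$, that is compatible with restriction to $P^-$ and $P^+$.

If $\eps$ acts by $\lambda$, then $V_P$ becomes a free $O_{d+1}$-module $V_P^\lambda$ with generator $e_{i_d}$. For
$d\ge1$ it has $V_{P^-}^\lambda$ as a submodule and $V_{P^+}^\lambda$ as a quotient. Define
$\theta_\lambda(P)\in O_d^\times$ by
\begin{equation}\label{eq:theta}
   e_{i_{d-1}}=\eps\,\theta_\lambda(P)\,e_{i_d},
\end{equation}
and put $\psi(P)=\theta_\lambda(P)/\theta_\mu(P)$. Passing to the quotient shows that $\theta_\lambda(P)$ reduces to
$\theta_\lambda(P^+)$ for $d\ge2$. The same then holds for $\psi$.

An element $f\in\alg$ lies in $\ker S_{\lambda,\mu}$ exactly when each of its restrictions is a module homomorphism
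$V_P^\lambda\to V_P^\mu$. Such a homomorphism is given by $e_{i_d}\mapsto f_Pe_{i_d}$ with $f_P\in O_{d+1}$. Hence
the kernel is the space of families $(f_P)$ with
\[
   f_{P^+}\equiv f_P,\qquad f_{P^-}\equiv\psi(P)f_P\pmod{\eps^{|P|}},\qquad |P|\ge1 .
\]

Let $F^j$ be the subspace on which all $f_P$ are divisible by $\eps^j$. Its elements have $f_P=0$ for $|P|<j$, and
$f_P=\eps^jg_P$ with $g_P\in O_{|P|+1-j}$ for $|P|\ge j$. The conditions become
\begin{equation}\label{eq:system}
   g_{P^+}\equiv g_P,\qquad g_{P^-}\equiv\psi(P)g_P\pmod{\eps^{|P|-j}},\qquad |P|>j .
\end{equation}
This system splits according to the component $L$ of $R_j$ over which $P$ lies. Over a given $L$, the constant terms
of the $g_P$ are determined by any one of them, and they vanish simultaneously. Therefore $\dim F^j/F^{j+1}$ is the
number of components $L$ of $R_j$ over which \eqref{eq:system} has a solution in units. If $\lambda=\mu$, then
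$\psi=1$ and $g_P=1$ is such a solution. This proves the first assertion.

\emph{Solutions in units.} In characteristic zero every unit has a unique expression
$h_0\exp(\sum_{i\ge1}h_i\eps^i)$. We write the group law additively for all the coordinates $h_i$, including
$h_0\in\kk^\times$. The $i$-th coordinate $u_i(P)$ of $\psi(P)$ depends only on the terminal subpath of $P$ of length
$i+1$. So $u_i$ is a $1$-cochain on $R_i$.

The first congruence in \eqref{eq:system} says that the $i$-th coordinate $h_i(P)$ of $g_P$ depends only on the
terminal subpath of length $j+i$. So $h_i$ is a $0$-cochain on $L_{j+i}$. The second congruence then says that
\[
   h_i(P^-)-h_i(P^+)=u_i(P)\qquad\text{for every edge $P$ of $L_{j+i}$.}
\]
Thus a solution in units exists over $L$ if and only if, for all $i$, the cochain $u_i$ vanishes on the image of
$H_1(L_{j+i};\mathbb Z)$. This always holds if $L$ is inessential. If $L$ is essential, it is a proper closed
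condition on the family $(u_i)$.

\emph{Genericity.} It remains to see that the morphism $(\lambda,\mu)\mapsto(u_i)$ is surjective. Fix $\mu$. Let $P$
be an admissible path of length $d$ from $i$ to $k$, and write $\theta_\lambda(P)=\sum_{r<d}\theta_r\eps^r$. By
\eqref{eq:theta},
\[
   \theta_0\lambda_{ik}+\theta_1(\lambda^2)_{ik}+\dots+\theta_{d-1}(\lambda^d)_{ik}=\delta_{d,1}.
\]
For $d=1$ this gives $\theta_0=\lambda_{ik}^{-1}$. For $d\ge2$, all quantities in this equation other than
$\lambda_{ik}$ and $\theta_{d-1}$ depend only on the coordinates of $\lambda$ at shorter paths, and $\theta_0$ and
$(\lambda^d)_{ik}$ are nonzero. Hence we can give $u_{d-1}(P)$ any value by adjusting $\lambda_{ik}$. Distinct
admissible paths have distinct pairs of ends, so surjectivity follows by induction on $d$. \qed

\section{Complements}\label{sec:compl}

A multisegment is regular exactly when the roots of its segments have pairwise nonpositive scalar products
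\cite[\S4.1]{LS}. This condition makes sense for every orientation of the quiver.

\begin{proposition}[other orientations]\label{prop:orient}
Let $Q$ be any orientation of $A_r$. Let $M=\bigoplus_iM_i$ be a direct sum of indecomposable representations whose
roots have pairwise nonpositive scalar products. Let $G$ be the digraph with $i\to j$ if $\Ext^1_Q(M_i,M_j)\ne0$.
Then $G$ is semi-transitive. Moreover, the closure of the conormal bundle of the orbit of $M$ is rigid (resp.,
pseudorigid) if and only if $\dfr_\sharp(G)=0$ (resp., $\dfr_\flat(G)=0$).
\end{proposition}

\begin{proof}
By \cite[\S3.3]{LS}, the two properties are expressed by the surjectivity of the maps $f\mapsto f\lambda-\mu f$ from
$\End_Q(M)$ to $\Ext^1_Q(M,M)^*$, as in Section~\ref{ssec:rank}. By \cite{Ha}, the indecomposable objects of the
bounded derived category of $Q$ form the mesh category of $\mathbb ZA_r$. Label them by pairs of integers $(a,b)$
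with $a\le b<a+r$, so that the arrows decrease one coordinate by one and the translation is $\tau(a,b)=(a+1,b+1)$.
Then $\Hom(M_j,M_i)$ and $\Ext^1(M_i,M_j)^*=\Hom(M_j,\tau M_i)$ are one-dimensional on the respective sets
\[
   \YY=\{(i,j):a_i\le a_j\le b_i\le b_j<a_i+r\},\qquad
   \XX=\{(i,j):a_i<a_j\le b_i+1\le b_j\le a_i+r\},
\]
and zero elsewhere. The complex obtained by filling in the squares of $\mathbb ZA_r$ is simply connected. So the
generators can be scaled to compose as matrix units, compatibly with $\tau$, and the maps take the form
\eqref{eq:LSmap}.

If $i\ne j$ and $(i,j)\in\YY$, then $(j,i)\notin\XX$, and the hypothesis on the roots forces $(i,j)\in\XX$. The
displayed inequalities show that $G$ is semi-transitive, and that $(i,j),(j,k)\in\YY$ whenever $i\to j\to k$ and
$i\to k$. We conclude as in Lemma~\ref{lem:dict}.
\end{proof}

\begin{remark}[repeated endpoints]\label{rem:nonreg}
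Regularity cannot be omitted from Theorem~\ref{thm:A}. The multisegment
\[
   [1,4]+[2,3]+[3,6]+[4,5]+[6,7]+[3,4]
\]
is rigid by \cite[\S4.2]{LS}, although its digraph is connected with $c_0=2$. A repeated endpoint produces
off-diagonal elements of $\YY$ that do not lie in $\XX$, so that Lemma~\ref{lem:dict} fails. The present argument
gives no classification in that case.
\end{remark}

\end{document}
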